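\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{lem}[THM]{Lemma}
\theoremstyle{remark}
\newtheorem{REM}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\gF}{\mathbf{F}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}

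\title{\textbf{A short proof of strong well-posedness for H\"older chains\\ of weak H\"ormander type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chaudru de Raynal, Honor\'e and Menozzi on strong
existence and uniqueness for a chain of $n$ differential equations with Brownian noise in the
first one only. As in their result, the coupling is non-linear, the noise is multiplicative, the
coefficients are only measurable in time, and the drift has H\"older exponent above
$(2j-2)/(2j-1)$ in the $j^{\rm th}$ variable. We bound the Jacobian of the regularized flow in
$L^2$, using the fact that this Jacobian controls the commutator between the semi-group and
translations. No PDE theory, heat kernel bound or weak well-posedness result is needed.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

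Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration
$(\mathcal F_t)_{t\ge0}$. We study the system
\begin{equation}\label{SYST}
\begin{aligned}
d\X_t^1&=\gF_1(t,\X_t^1,\dots,\X_t^n)\,dt+\sigma(t,\X_t^1,\dots,\X_t^n)\,dW_t,\\
d\X_t^i&=\gF_i(t,\X_t^{i-1},\dots,\X_t^n)\,dt,\qquad 2\le i\le n,
\end{aligned}
\end{equation}
whose components take values in $\R^d$. The noise reaches the $i^{\rm th}$ component because the
matrix $D_{\x_{i-1}}\gF_i$ is invertible, which is a weak H\"ormander condition. In its other
variables $\gF_i$ is only H\"older continuous, so the system without noise can have several
solutions.

For $n=1$, Zvonkin \cite{Zvo74} and Veretennikov \cite{Ver80} showed that the noise restores
uniqueness. The kinetic case $n=2$, with the threshold $2/3$ in the degenerate variable, was
treated by Chaudru de Raynal \cite{CdR17} and by Wang and Zhang \cite{WZ16}; see \cite{HWZ20}
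for stable noise. The general case is due to Chaudru de Raynal, Honor\'e and Menozzi
\cite{CHM22}. They apply the Zvonkin transform, and obtain the required bounds on first and
second derivatives of the solution of the Kolmogorov equation from a parametrix expansion, a
duality between Besov spaces and a change of freezing point. They take existence from the weak
theory of \cite{CM22}. Our purpose is to prove the same theorem by elementary means.

\subsection{Notations, assumptions and main result}

\textbf{Some notations.} Points of $\R^{nd}$ are written $\x=(\x_1,\dots,\x_n)$ with
$\x_j\in\R^d$. The matrix $B_j$ embeds $\R^d$ as the $j^{\rm th}$ block of $\R^{nd}$, and
$B:=B_1$. With $\gF=(\gF_1,\dots,\gF_n)$, the system reads
$d\X_t=\gF(t,\X_t)dt+B\sigma(t,\X_t)dW_t$. We write $\D$ for the full spatial derivative, $*$ in
exponent for the transpose, $\star$ for convolution, $|\cdot|$ for the Euclidean norm of a vector
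or matrix, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$.

\medskip\noindent\textbf{Assumptions.} Fix an arbitrary horizon $T>0$. We say that \A{A} holds
if, for some $\Lambda\ge1$, the following conditions are met uniformly in $t\in[0,T]$.
\begin{trivlist}
\item[\A{ML}] $\gF$ and $\sigma$ are measurable, $\gF(\cdot,\mathbf 0)$ is bounded, and
$|\sigma(t,\x)-\sigma(t,\x')|\le\Lambda|\x-\x'|$.
\item[\A{UE}] $\Lambda^{-1}|\zeta|^2\le|\sigma(t,\x)^*\zeta|^2\le\Lambda|\zeta|^2$ for all
$\zeta\in\R^d$.
\item[\A{T$_\beta$}] There are $\beta_j\in\big(\frac{2j-2}{2j-1},1\big]$ such that
$|\gF_i(t,\x+B_jz)-\gF_i(t,\x)|\le\Lambda|z|^{\beta_j}$ for $1\le i\le j\le n$ and $z\in\R^d$.
\item[\A{H$_\eta$}] For $2\le i\le n$, the derivative $D_{\x_{i-1}}\gF_i$ exists and takes its
values in a compact convex set $\mathcal E_{i-1}\subset GL_d(\R)$. It is $\eta$-H\"older in
$\x_{i-1}$ with constant $\Lambda$, for some $\eta\in(0,1]$.
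\end{trivlist}
Constants denoted by $C$ may change from line to line and depend only on
$n,d,\Lambda,(\beta_j),\eta,(\mathcal E_i)$, which we call the \emph{parameters of} \A{A}. Since
$\gF_{j+1}$ is Lipschitz in $\x_j$ and $\gF_{j+2},\dots,\gF_n$ do not depend on $\x_j$,
\begin{equation}\label{MOD}
|\gF(t,\x+B_jz)-\gF(t,\x)|\le C\big(|z|^{\beta_j}+|z|\big),\qquad 1\le j\le n .
\end{equation}

\medskip\noindent\textbf{Main result.}
\begin{THM}[{\cite[Theorem 1]{CHM22}}]\label{MAIN}
Under \A{A}, for every starting point $\x\in\R^{nd}$, the system \eqref{SYST} has a strong
solution on $[0,T]$, and pathwise uniqueness holds.
\end{THM}

As $T$ is arbitrary, this gives well-posedness on $\R_+$.

\begin{REM}
These are the hypotheses of \cite{CHM22}. There $\mathcal E_{i-1}$ is only said to be closed and
convex, but the boundedness of $D_{\x_{i-1}}\gF_i$ is used throughout, for instance in the
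mollification and in the covariance bounds. The statement is false without it. Take $n=2$,
$d=1$, $\sigma=1$, $\gF_1=0$ and $\gF_2(t,\x)=(1+1/t)\x_1$ for $t>0$, so that
$\mathcal E_1=[1,\infty)$. No solution starts from $\x_1=1$, because the drift is not integrable
at $t=0$.
\end{REM}

\subsection{Related discussions}

\textbf{Earlier simplifications.} The closest one we know is due to Gerencs\'er \cite{Ger23}.
His short proof, based on stochastic sewing \cite{Le20} and valid for fractional noises too,
covers the case where $\sigma=I$, the chain is linear, and a time-independent H\"older drift acts
on the last component and depends on that component only. The noise then enters through an
explicit Gaussian process. This is not so in \eqref{SYST}: the coupling is only $C^{1+\eta}$, and
the Gaussian approximation on a time interval of length $h$ has relative error $h^{\eta/2}$, with
$\eta$ arbitrarily small. We know of no proof of the full theorem other than \cite{CHM22}.

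\medskip\noindent\textbf{Ideas taken from elsewhere.} Bounding the derivative of regularized
flows by averaging the gradient of the drift is a known strategy for non-degenerate noise, see
\cite{Dav07,MNP15}; for recent Jacobian bounds with critical coefficients see \cite{LZ26}.
Comparing a solution with a Lipschitz flow through a telescoping sum is classical, and was used
for irregular drifts by Shaposhnikov \cite{Sha16}. The Gaussian proxy and Proposition
\ref{COV} come from Delarue and Menozzi \cite{DM10}, and are central in \cite{CHM22} as well.
Lemma \ref{HOLDER} is a perturbation argument of Cordes--Nirenberg type, with a one-step
Gaussian approximation as in \cite{FP10,DR14}. The dyadic conditioning in Section \ref{SENSI} is
in the spirit of \cite{Le20}, and Littlewood--Paley blocks were applied to kinetic equations in
\cite{HWZ20}. What we believe to be new is the commutator iteration of Section \ref{BLOCKS},
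together with the way it feeds back into the bound on the Jacobian. We do not recover the PDE
estimates of \cite{CHM22}, which are of independent interest.

\subsection{Proof of the main result: stability of the regularized flows}

We say that \A{AM} holds if \A{A} holds and $\gF,\sigma$ are smooth in space, each spatial
derivative of order at least one being bounded on $[0,T]\times\R^{nd}$. We then use the following
classical facts \cite[Chapter 4]{Kun90}. The solution $\X_{s,t}(\x)$ started from $\x$ at time
$s$ is $C^1$ in $\x$, is independent of $\mathcal F_s$, and satisfies
$\X_{s,t}=\X_{r,t}\circ\X_{s,r}$ for $s\le r\le t$. Its Jacobian $\J_{s,t}(\x):=\D\X_{s,t}(\x)$
has moments of all orders and solves the linearized equation \eqref{LIN} below. All the work goes
into the next statement, which is proved in Sections \ref{PERT} and \ref{BLOCKS}.

\begin{THM}\label{JAC}
Under \A{AM}, there is a constant $K$, depending only on $T$ and the parameters of \A{A}, such that
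$\|\J_{s,t}(\x)\bv\|_2\le K|\bv|$ for all $0\le s\le t\le T$ and $\x,\bv\in\R^{nd}$.
\end{THM}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $\gF^m$ and $\sigma^m$ be the spatial convolutions of $\gF$ and $\sigma$ with a smooth
probability density supported in the ball of radius $1/m$. The drift $\gF^m$ has the same chain
structure as $\gF$, and satisfies \A{T$_\beta$} and \A{H$_\eta$} with the same parameters because
the sets $\mathcal E_i$ are convex. By \eqref{MOD}, its derivatives are bounded and
$\varepsilon_m:=\|\gF-\gF^m\|_\infty\to0$. For large $k$, $\sigma^k$ satisfies \A{UE} with
$2\Lambda$, so Theorem \ref{JAC} applies to $(\gF^m,\sigma^k)$ with a constant $K$ independent of
$m$ and $k$. Letting $k\to\infty$ with $m$ fixed, we find that the flow $\Phi^m$ of the Lipschitz
coefficients $(\gF^m,\sigma)$ satisfies
\begin{equation}\label{LIP}
\|\Phi^m_{s,t}(\y)-\Phi^m_{s,t}(\y')\|_2\le K|\y-\y'| .
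\end{equation}

Let now $\Y$ be a continuous adapted process with $\Y_0=\x$ and
\[
d\Y_t=\big(\gF^m(t,\Y_t)+\mathbf e_t\big)dt+B\sigma(t,\Y_t)dW_t,\qquad|\mathbf e_t|\le\varepsilon .
\]
Put $t_k=kt/p$ for $0\le k\le p$. By It\^o's formula and Gr\"onwall's lemma,
$\|\Y_{t_{k+1}}-\Phi^m_{t_k,t_{k+1}}(\Y_{t_k})\|_2\le\varepsilon\,(t/p)\,e^{C_mt/p}$, where $C_m$
depends on the Lipschitz constants of $\gF^m$ and $\sigma$. In the identity
\[
\Y_t-\Phi^m_{0,t}(\x)=\sum_{k=0}^{p-1}\Big[\Phi^m_{t_{k+1},t}(\Y_{t_{k+1}})
-\Phi^m_{t_{k+1},t}\big(\Phi^m_{t_k,t_{k+1}}(\Y_{t_k})\big)\Big],
\]
apply \eqref{LIP} to each term conditionally on $\mathcal F_{t_{k+1}}$, and let $p\to\infty$. The
constant $C_m$ disappears:
\begin{equation}\label{STAB}
\|\Y_t-\Phi^m_{0,t}(\x)\|_2\le KT\varepsilon .
\end{equation}

Any solution $\X$ of \eqref{SYST} is such a process with $\varepsilon=\varepsilon_m$. Hence $\X_t$
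is the $L^2$ limit of $\Phi^m_{0,t}(\x)$, which gives pathwise uniqueness. For existence, take
$\Y=\Phi^{m'}_{0,\cdot}(\x)$ and $\varepsilon=\varepsilon_m+\varepsilon_{m'}$. By \eqref{STAB},
$\Phi^m_{0,\cdot}(\x)$ converges in $L^2([0,T]\times\Omega)$ to a process that is progressive for
the augmented Brownian filtration. By \eqref{MOD}, \A{ML} and Doob's inequality, the drift and
stochastic integrals converge in $L^2(\Omega;C([0,T]))$ to the corresponding integrals of the
limit. The limit therefore has a continuous version, which solves \eqref{SYST}.
\end{proof}

\subsection{Strategy of the proof of Theorem \ref{JAC}}

Let $P_{s,t}f(\x):=\E f(\X_{s,t}(\x))$, and let $N$ be the best constant in
$\|\J_{s,t}\bv-\bv\|_2\le N\sqrt{t-s}\,|\bv|$ on short time intervals. We bound $N$ in terms of
itself, in three steps.

First, the Gaussian approximation shows that $P_{s,t}$ has a H\"older smoothing effect at the
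natural scales of the chain (Lemma \ref{HOLDER}). Thus a function oscillating in $\x_j$ at scale
$h^{j-1/2}$ loses half of its size in a time of order $h$.

Second, $P_{s,t}$ commutes with translations up to an error of order $N\sqrt{t-s}$. The image of
an oscillating function is therefore still oscillating, and the halving can be repeated. The
total gain is almost $(1+N)\sqrt h$, however small $\eta$ is. The part of $\D\gF$ which oscillates
in this way has size $h^{-(1-\beta_j)(j-1/2)}$, and \A{T$_\beta$} says exactly that
\begin{equation}\label{GAMMA}
\gamma_0:=\max_j\,(1-\beta_j)(j-\tfrac12)<\tfrac12 .
\end{equation}
We fix from now on $\gamma:=\frac12(\gamma_0+\frac12)\in(\gamma_0,\frac12)$. Summing over the
scales gives $|P_{s,t}\D\gF|\le C(1+N)(t-s)^{-\gamma}$ (Lemma \ref{AVER}).

Third, It\^o's formula turns this into $N^2\le C+C\tau^{1/2-\gamma}N(1+N)$ on intervals of length
$\tau$, which bounds $N$ when $\tau$ is small.

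\section{Perturbation techniques for the flow: proof of Theorem \ref{JAC}}\label{PERT}

Assumption \A{AM} is in force in the rest of the paper, and all times lie in $[0,T]$. The extra
smoothness serves only to justify the computations and to make certain suprema finite. It does not
enter the constants $C$.

\subsection{Gaussian proxy and associated controls}

Define the dilations, the homogeneous gauge and the associated H\"older semi-norm by
\[
\T_h\z:=\big(h^{j-\frac12}\z_j\big)_{1\le j\le n},\qquad
\dd(\z):=\sum_{j=1}^n|\z_j|^{\frac1{2j-1}},\qquad
[f]:=\sup_{\x,\ \w\ne\mathbf 0}\frac{|f(\x+\w)-f(\x)|}{\dd(\w)^{1/2}} .
\]
Note that $\dd(\T_h\z)=\sqrt h\,\dd(\z)$, and that $|\z|\le\dd(\z)$ when $\dd(\z)\le1$.

Call a measurable family $(\gA_u)_{u\in[0,1]}$ of $nd\times nd$ matrices \emph{admissible} if its
block in position $(i,i-1)$ is a matrix $A^i_u\in\mathcal E_{i-1}$ for $2\le i\le n$, and its other
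blocks vanish. The following fact is proved in Appendix \ref{APP}.

\begin{PROP}[Non-degeneracy of the covariance]\label{COV}
Let $\gA$ be admissible, and let $\dot\gR_u=-\gR_u\gA_u$, $\gR_1=I$. Then $|\gR_u|\le C$ and
$\int_0^1|B^*\gR_u^*\bxi|^2du\ge C^{-1}|\bxi|^2$ for all $\bxi\in\R^{nd}$.
\end{PROP}

\begin{lem}[Smoothing effect of the semi-group]\label{HOLDER}
There is $h_0\in(0,1]$, depending only on the parameters of \A{A}, such that for every bounded
Lipschitz function $f$,
\[
[P_{s,t}f]\le C(t-s)^{-1/4}\|f\|_\infty,\qquad0<t-s\le h_0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: linearization of the dynamics.} Fix $s$, $\x$ and $h\in(0,1]$ with $s+h\le T$. Let
$\dot\btheta_u=h\gF(s+hu,\btheta_u)$, $\btheta_0=\x$. For $|\z|\le1$, the process
$\Z^\z_u:=\T_h^{-1}\big(\X_{s,s+hu}(\x+\T_h\z)-\btheta_u\big)$, $u\in[0,1]$, starts from $\z$ and
solves
\[
d\Z^\z_u=\mathbf b_u(\Z^\z_u)\,du+B\hat\sigma_u(\Z^\z_u)\,d\hat W_u .
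\]
Here $\hat W_u:=h^{-1/2}(W_{s+hu}-W_s)$, $\hat\sigma_u(\y):=\sigma(s+hu,\btheta_u+\T_h\y)$, and the
$i^{\rm th}$ block of $\mathbf b_u(\y)$ is
\[
h^{\frac32-i}\big[\gF_i(s+hu,\btheta_u+\T_h\y)-\gF_i(s+hu,\btheta_u)\big].
\]
Let $\gA$ be the admissible family with $A^i_u=D_{\x_{i-1}}\gF_i(s+hu,\btheta_u)$. In the last
display, change the variables one at a time, starting with the $(i-1)^{\rm th}$ if $i\ge2$. By
\A{H$_\eta$}, this first change contributes a term bounded by $C|\y_{i-1}|$ and within
$Ch^{\eta/2}|\y_{i-1}|^{1+\eta}$ of $A^i_u\y_{i-1}$. Changing the $j^{\rm th}$ variable, $j\ge i$,
contributes at most $\Lambda h^{3/2-i+\beta_j(j-1/2)}|\y_j|^{\beta_j}\le\Lambda h^{1/2}(1+|\y|)$,
because $\beta_j(j-\frac12)>j-1$. Therefore
\[
|\mathbf b_u(\y)|\le C(1+|\y|),\qquad
|\mathbf b_u(\y)-\gA_u\y|\le Ch^{\eta/2}(1+|\y|^2),\qquad
|\hat\sigma_u(\y)-\hat\sigma_u(\mathbf 0)|\le\Lambda h^{1/2}|\y| .
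\]
The first bound and \A{UE} give $\sup_u\E|\Z^\z_u|^2\le C$. Applying It\^o's formula to
$\gR_u\Z^\z_u$ and using the other two bounds, we get
\begin{equation}\label{PROXY}
\Z^\z_1=\gR_0\z+\G+\Delta^\z,\qquad
\G:=\int_0^1\gR_uB\hat\sigma_u(\mathbf 0)\,d\hat W_u,\qquad\E|\Delta^\z|\le Ch^{\eta/2}.
\end{equation}
The centered Gaussian vector $\G$ does not depend on $\z$. By \A{UE} and Proposition \ref{COV},
its covariance lies between $C^{-1}I$ and $CI$. Its density $q$ thus satisfies
\begin{equation}\label{SHIFT}
\int_{\R^{nd}}(1+|\y|)\,|q(\y-\gR_0\z)-q(\y)|\,d\y\le C|\z| .
\end{equation}

\emph{Step 2: contraction at one scale.} Let $\dd(\z)=\delta\le1$, and put
$\hat f(\y):=f(\btheta_1+\T_h\y)-f(\btheta_1)$. Then $[\hat f]=h^{1/4}[f]$ and
$|\hat f(\y)|\le C[\hat f](1+|\y|)$. By Jensen's inequality,
$\E\,\dd(\Delta^\z)^{1/2}\le Ch^\kappa$ with $\kappa:=\eta/(8n-4)$, and the same holds for
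$\Delta^{\mathbf 0}$. Hence \eqref{PROXY} and \eqref{SHIFT} give
\[
|P_{s,s+h}f(\x+\T_h\z)-P_{s,s+h}f(\x)|=|\E\hat f(\Z^\z_1)-\E\hat f(\Z^{\mathbf 0}_1)|
\le Ch^{1/4}[f]\,(\delta+h^\kappa).
\]
Fix $\delta\in(0,1]$ so that $2C\delta\le\frac12\delta^{1/2}$ for this constant $C$, and let
$h_0:=\delta^{1/\kappa}$. Every $\w\ne\mathbf 0$ can be written as $\T_h\z$ with $\dd(\z)=\delta$,
by taking $h=\dd(\w)^2/\delta^2$. We have shown that
\begin{equation}\label{CONTR}
|P_{s,s+h}f(\x+\w)-P_{s,s+h}f(\x)|\le\tfrac12[f]\,\dd(\w)^{1/2}
\qquad\text{if } h=\dd(\w)^2/\delta^2\le h_0 .
\end{equation}

\emph{Step 3: absorption.} Fix $t$, and let $M$ be the supremum of $(t-s)^{1/4}[P_{s,t}f]$ over
$0<t-s\le h_0$. It is finite, since under \A{AM} the functions $P_{s,t}f$ are bounded and
Lipschitz uniformly in $s$. Given $s$, $\x$ and $\w$, let $h=\dd(\w)^2/\delta^2$. If
$h\le(t-s)/2$, apply \eqref{CONTR} to the function $P_{s+h,t}f$. Otherwise, bound the increment of
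$P_{s,t}f$ by $2\|f\|_\infty$ and use $\dd(\w)^2>\delta^2(t-s)/2$. In both cases
\[
(t-s)^{1/4}\,\frac{|P_{s,t}f(\x+\w)-P_{s,t}f(\x)|}{\dd(\w)^{1/2}}\le2^{-3/4}M+C\|f\|_\infty .
\]
Taking the supremum gives $M\le C\|f\|_\infty$.
\end{proof}

\subsection{Control of the sensitivities: proof of Theorem \ref{JAC}}\label{SENSI}

For $\tau>0$ set
\[
K_\tau:=\sup\|\J_{s,t}(\x)\bv\|_2,\qquad
N_\tau:=\sup\frac{\|\J_{s,t}(\x)\bv-\bv\|_2}{\sqrt{t-s}},
\]
the suprema being over $0<t-s\le\tau$, $\x\in\R^{nd}$ and $|\bv|=1$. Both are finite under \A{AM}
and non-decreasing in $\tau$. The chain rule $\J_{s,t}(\x)=\J_{r,t}(\X_{s,r}(\x))\J_{s,r}(\x)$ and
conditioning on $\mathcal F_r$ give the second of the inequalities
\begin{equation}\label{KN}
K_\tau\le1+N_\tau\sqrt\tau,\qquad K_\tau\le K_{\tau/2}^2 .
\end{equation}
The key estimate is the following one, whose proof is given in Section \ref{BLOCKS}.

\begin{lem}[Averaging of the gradient of the drift]\label{AVER}
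If $0<t-s\le\tau\le h_0$, then
\[
\big\|P_{s,t}\big(\D\gF(t,\cdot)\big)\big\|_\infty\le C(1+N_\tau)(t-s)^{-\gamma}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{JAC}]
Suppose first that $\tau\le h_0$ and $K_\tau\le4$. Fix $s$, $\x$ and a unit vector $\bv$. For
$s\le r\le s+\tau$, write $\X_r:=\X_{s,r}(\x)$ and $\V_r:=\J_{s,r}(\x)\bv$. If $\sigma_{\cdot k}$
denotes the $k^{\rm th}$ column of $\sigma$, then
\begin{equation}\label{LIN}
d\V_r=\D\gF(r,\X_r)\V_r\,dr+\sum_{k=1}^dB\,\D\sigma_{\cdot k}(r,\X_r)\V_r\,dW^k_r,\qquad\V_s=\bv .
\end{equation}
Introduce the matrix $S_r:=(\V_r-\bv)\V_r^*$, and write $\langle\cdot,\cdot\rangle$ for the
Euclidean inner product of matrices. It\^o's formula and \A{ML} give, for $s<t\le s+\tau$,
\begin{equation}\label{ITO}
\E|\V_t-\bv|^2\le2\int_s^t\E\big\langle S_r,\D\gF(r,\X_r)\big\rangle\,dr+C(t-s).
\end{equation}
For $r\le r'$ we have $\V_{r'}-\V_r=(\J_{r,r'}(\X_r)-I)\V_r$, so
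$\|\V_{r'}-\V_r\|_2\le4N_\tau\sqrt{r'-r}$. By the Cauchy--Schwarz inequality,
\[
\E|S_{r'}-S_r|\le CN_\tau\sqrt{r'-r}.
\]
Now fix $r\in(s,t]$ and put $r_k:=r-2^{-k}(r-s)$. Since $S_s=0$, we have
$S_r=\sum_{k\ge1}(S_{r_k}-S_{r_{k-1}})$ in $L^1(\Omega)$. Condition the $k^{\rm th}$ term on
$\mathcal F_{r_k}$ and apply Lemma \ref{AVER}. As $r_k-r_{k-1}=r-r_k=2^{-k}(r-s)$ and
$\gamma<\frac12$,
\begin{align*}
\E\big\langle S_r,\D\gF(r,\X_r)\big\rangle
&=\sum_{k\ge1}\E\big\langle S_{r_k}-S_{r_{k-1}},\,P_{r_k,r}\big(\D\gF(r,\cdot)\big)(\X_{r_k})\big\rangle\\
&\le CN_\tau(1+N_\tau)\sum_{k\ge1}(2^{-k}\tau)^{\frac12-\gamma}
\le C\tau^{\frac12-\gamma}(1+N_\tau^2).
\end{align*}
Insert this in \eqref{ITO}, divide by $t-s$ and take the supremum. We obtain
\begin{equation}\label{CLOSE}
N_\tau^2\le C_0+C_0\,\tau^{\frac12-\gamma}N_\tau^2,
\end{equation}
where $C_0$ depends only on the parameters of \A{A}.

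Choose $\tau_0\le h_0$ with $C_0\tau_0^{1/2-\gamma}\le\frac12$ and $2C_0\tau_0\le1$. For
$\tau\le\tau_0$, \eqref{KN} and \eqref{CLOSE} yield
\[
K_{\tau/2}\le2\ \Longrightarrow\ K_\tau\le4\ \Longrightarrow\ N_\tau^2\le2C_0\
\Longrightarrow\ K_\tau\le2 .
\]
Since $N_{\tau_0}$ is finite, \eqref{KN} shows that $K_{2^{-k}\tau_0}\le2$ for $k$ large enough.
Descending induction on $k$ gives $K_{\tau_0}\le2$. The chain rule then proves the theorem with
$K=2^{\lceil T/\tau_0\rceil}$.
\end{proof}

\section{Estimates on dyadic blocks: proof of Lemma \ref{AVER}}\label{BLOCKS}

Fix $0<t-s\le\tau\le h_0$. Let $f$ be a scalar component of $\gF(t,\cdot)$ and let $\partial$ be a
first order partial derivative. We have to bound $P_{s,t}\partial f$.

\subsection{Decomposition of the drift}

Take an even function $\chi\in C_c^\infty(\R^d,\R)$ with $\chi(\xi)=1$ for $|\xi|\le1$ and
$\chi(\xi)=0$ for $|\xi|\ge2$. Define Schwartz functions $\phi,\phi^1,\dots,\phi^n$ on $\R^{nd}$
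and $\psi$ on $\R^d$ through their Fourier transforms:
\begin{gather*}
\widehat\phi(\bxi)=\prod_{i=1}^n\chi(\bxi_i),\qquad
\widehat{\phi^j}(\bxi)=\big(\chi(\bxi_j)-\chi(2\bxi_j)\big)\prod_{i<j}\chi(2\bxi_i)\prod_{i>j}\chi(\bxi_i),\\
\widehat\psi(\xi)=\chi(\xi/2)-\chi(4\xi).
\end{gather*}
Write $\phi_\ell:=\ell^{-nd}\phi(\cdot/\ell)$, and similarly $\phi^j_\ell$. Then
$\sum_j\phi^j_\ell=\phi_\ell-\phi_{2\ell}$. As $\partial f$ is bounded and Lipschitz under \A{AM},
\begin{equation}\label{LP}
\partial f=\phi\star\partial f+\sum_{\ell=2^{-k},\,k\ge1}\ \sum_{j=1}^n\phi^j_\ell\star\partial f,
\end{equation}
with uniform convergence. The first term equals
$\int\partial\phi(\y)\big(f(\cdot-\y)-f(\cdot)\big)d\y$, so it is bounded by $C$ thanks to
\eqref{MOD}.

Now fix $\ell$ and $j$, and set
\[
g:=\phi^j_\ell\star\partial f,\qquad h:=\ell^{\frac2{2j-1}},\qquad
Q\varphi(\x):=\int_{\R^d}\psi(z)\,\varphi(\x-\ell B_jz)\,dz .
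\]
Because $\int\psi=0$, we may subtract $\varphi(\x)$ inside the integral. Using \eqref{MOD} and
$\dd(\ell B_jz)=\sqrt h\,|z|^{1/(2j-1)}$, we get
\begin{equation}\label{Q}
\|Qf\|_\infty\le C\ell^{\beta_j},\qquad\|Q\varphi\|_\infty\le Ch^{1/4}[\varphi].
\end{equation}
On the support of $\widehat{\phi^j}$ we have $\frac12\le|\bxi_j|\le2$, hence
$\widehat\psi(\bxi_j)=1$. Thus $Q\phi^j_\ell=\phi^j_\ell$, which implies $Qg=g$ and
$g=(\partial\phi^j_\ell)\star Qf$. By \eqref{Q} and \eqref{GAMMA},
\begin{equation}\label{SIZE}
a:=\|g\|_\infty+\ell\|\D g\|_\infty\le C\ell^{\beta_j-1}\le Ch^{-\gamma_0}.
\end{equation}

\subsection{Decay of one block and conclusion}

For $0\le r\le t-s$, let $g_r:=P_{t-r,t}\,g$. The norm $\|g_r\|_\infty$ is non-increasing in $r$.
Since $g=Qg$,
\begin{equation}\label{SPLIT}
g_r=Qg_r+\big(P_{t-r,t}Q-QP_{t-r,t}\big)g .
\end{equation}

\emph{The first term.} Let $L\ge1$ and $Lh\le r\le t-s$. We have
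$g_r=P_{t-r,\,t-r+Lh}\,g_{r-Lh}$, so \eqref{Q} and Lemma \ref{HOLDER} give
\[
\|Qg_r\|_\infty\le Ch^{1/4}(Lh)^{-1/4}\|g_{r-Lh}\|_\infty\le\tfrac12\|g_{r-Lh}\|_\infty,
\]
once $L$ is fixed large enough in terms of the parameters of \A{A}.

\emph{The commutator.} Integrating $\J_{t-r,t}-I$ along a segment shows that
\[
\|\X_{t-r,t}(\x-\w)-\X_{t-r,t}(\x)+\w\|_2\le N_\tau\sqrt r\,|\w| .
\]
The value at $\x$ of the last term in \eqref{SPLIT} is
\[
\int_{\R^d}\psi(z)\,\E\Big[g\big(\X_{t-r,t}(\x)-\ell B_jz\big)-g\big(\X_{t-r,t}(\x-\ell B_jz)\big)\Big]dz .
\]
Its modulus is therefore at most $CN_\tau\sqrt r\,\ell\|\D g\|_\infty\le CN_\tau\sqrt r\,a$.

\emph{Iteration.} We have proved that
\[
\|g_r\|_\infty\le\tfrac12\|g_{r-Lh}\|_\infty+CN_\tau\sqrt r\,a,\qquad Lh\le r\le t-s .
\]
Put $\lambda:=(t-s)/(Lh)$. For every integer $m$ with $0\le m\le\lambda$, it follows that
\[
\|P_{s,t}g\|_\infty\le\|g_{mLh}\|_\infty\le a\big(2^{-m}+CN_\tau\sqrt{mLh}\,\big).
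\]
Take $m=\lfloor\lambda^{1-2\gamma}\rfloor$. This is allowed, since $m=0$ if $\lambda<1$ and
$m\le\lambda$ otherwise. Then $2^{-m}\le C\lambda^{-\gamma}$ and
$mLh\le\lambda^{-2\gamma}(t-s)\le\lambda^{-2\gamma}$. With \eqref{SIZE}, we arrive at
\[
\|P_{s,t}g\|_\infty\le C(1+N_\tau)\,a\,\lambda^{-\gamma}
\le C(1+N_\tau)(t-s)^{-\gamma}h^{\gamma-\gamma_0}.
\]
Since $\gamma>\gamma_0$ and $h=2^{-2k/(2j-1)}$, these bounds are summable over the blocks of
\eqref{LP}. This proves Lemma \ref{AVER}.\qed

\appendix
\section{Non-degeneracy of the covariance: proof of Proposition \ref{COV}}\label{APP}

The result is contained in \cite[Proposition 3.4]{DM10}; we include a proof by compactness. The
bound on $\gR$ follows from Gr\"onwall's lemma. If the lower bound fails, there are admissible
families $\gA^k$ and unit vectors $\bxi^k$ such that $\mathbf p^k(u):=(\gR^k_u)^*\bxi^k$ satisfies
\[
\mathbf p^k(u)=\bxi^k+\int_u^1(\gA^k_v)^*\mathbf p^k(v)\,dv,\qquad
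\int_0^1|B^*\mathbf p^k(u)|^2du\longrightarrow0 .
\]
The admissible families form a bounded, closed and convex subset of $L^2([0,1])$, and the
$\mathbf p^k$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $\gA^k$ converges
weakly to an admissible $\gA$ and $\mathbf p^k$ converges uniformly to some
$\mathbf p=(\mathbf p_1,\dots,\mathbf p_n)$. In the limit, $|\mathbf p(1)|=1$,
$\mathbf p_1\equiv0$, and $\dot{\mathbf p}_{i-1}=-(A^i)^*\mathbf p_i$ almost everywhere for
$2\le i\le n$. Each $A^i_u$ is invertible, so $\mathbf p_{i-1}\equiv0$ implies
$\mathbf p_i\equiv0$. Hence $\mathbf p\equiv0$, a contradiction.\qed

\begin{thebibliography}{CdRHM22}

\bibitem[CdR17]{CdR17} P.-E. Chaudru de Raynal.
Strong existence and uniqueness for degenerate SDE with H\"older drift.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 53:259--286, 2017.

\bibitem[CdRHM22]{CHM22} P.-E. Chaudru de Raynal, I. Honor\'e and S. Menozzi.
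Strong regularization by Brownian noise propagating through a weak H\"ormander structure.
\emph{Probab. Theory Related Fields}, 184:1--83, 2022. arXiv:1810.12225.

\bibitem[CdRM22]{CM22} P.-E. Chaudru de Raynal and S. Menozzi.
Regularization effects of a noise propagating through a chain of differential equations: an almost
sharp result. \emph{Trans. Amer. Math. Soc.}, 375:1--45, 2022.

\bibitem[Dav07]{Dav07} A. M. Davie.
Uniqueness of solutions of stochastic differential equations.
\emph{Int. Math. Res. Not.}, 2007.

\bibitem[DM10]{DM10} F. Delarue and S. Menozzi.
Density estimates for a random noise propagating through a chain of differential equations.
\emph{J. Funct. Anal.}, 259:1577--1630, 2010.

\bibitem[DR14]{DR14} A. Debussche and M. Romito.
Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise.
\emph{Probab. Theory Related Fields}, 158:575--596, 2014.

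\bibitem[FP10]{FP10} N. Fournier and J. Printems.
Absolute continuity for some one-dimensional processes.
\emph{Bernoulli}, 16:343--360, 2010.

\bibitem[Ger23]{Ger23} M. Gerencs\'er.
Regularisation by regular noise.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 11, 2023. arXiv:2009.08418.

\bibitem[HWZ20]{HWZ20} Z. Hao, M. Wu and X. Zhang.
Schauder estimates for nonlocal kinetic equations and applications.
\emph{J. Math. Pures Appl.}, 140:139--184, 2020.

\bibitem[Kun90]{Kun90} H. Kunita.
\emph{Stochastic Flows and Stochastic Differential Equations}.
Cambridge University Press, 1990.

\bibitem[L\^e20]{Le20} K. L\^e.
A stochastic sewing lemma and applications.
\emph{Electron. J. Probab.}, 25, 2020.

\bibitem[LZ26]{LZ26} D. Luo and G. Zhao.
Strong solvability and its failure for critical SDEs. arXiv:2610.41128, 2026.

\bibitem[MNP15]{MNP15} S.-E. A. Mohammed, T. K. Nilssen and F. N. Proske.
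Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the
transport equation. \emph{Ann. Probab.}, 43:1535--1576, 2015.

\bibitem[Sha16]{Sha16} A. V. Shaposhnikov.
Some remarks on Davie's uniqueness theorem.
\emph{Proc. Edinb. Math. Soc.}, 59:1019--1035, 2016.

\bibitem[Ver80]{Ver80} A. Yu. Veretennikov.
Strong solutions and explicit formulas for solutions of stochastic integral equations.
\emph{Mat. Sb. (N.S.)}, 111(153):434--452, 1980.

\bibitem[WZ16]{WZ16} F.-Y. Wang and X. Zhang.
Degenerate SDE with H\"older--Dini drift and non-Lipschitz noise coefficient.
\emph{SIAM J. Math. Anal.}, 48:2189--2226, 2016.

\bibitem[Zvo74]{Zvo74} A. K. Zvonkin.
A transformation of the phase space of a diffusion process that will remove the drift.
\emph{Mat. Sb. (N.S.)}, 93(135):129--149, 1974.

\end{thebibliography}
\end{document}
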